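# Guaranteed Accuracy for On-Source Spectral Estimation of Gravitational Wave Detector Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inferences about a gravitational wave source depend on a noise spectrum that must be learned from the data containing the signal. The BayesLine algorithm does this for stationary noise, and the case for its accuracy has been numerical. Here we bound the distance between the noise-marginalized source posterior and the posterior that would be obtained with the true spectrum. The bound holds at finite duration, for nonlinear waveform families and arbitrary priors, whenever the noise is Gaussian and independent between Fourier bins or time-frequency pixels. Apart from logarithms and a factor set by the size of the waveform family, the information lost is at most the information needed to describe the noise, per pixel occupied by the signal. No method can improve on this scaling. For a spline and Lorentzian model with $N$ samples the loss is $O(\ln^3N/N)$. When the spectrum and its lines drift, the loss is controlled by the information rate of the noise divided by the signal bandwidth, so stationarity over the signal is unnecessary. We also give two-sided bounds on the loss for an individual event that can be evaluated from posterior samples.

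## I. INTRODUCTION

Everything we learn about a gravitational wave source passes through a model of the detector noise. The noise spectrum wanders too quickly to be measured once and for all, so it is inferred from the stretch of data that holds the signal. The BayesLine algorithm of Littenberg and Cornish [1] does this with a variable number of spline control points and Lorentzian lines, and has become the standard on-source method [2,3]. Two matters were left open in Ref. [1]. The claim that a flexible noise model does not degrade signal recovery rested on examples and a qualitative argument. The noise was also taken to be stationary for as long as the signal is in band.

Later work has made the fit faster [3], replaced the lines by free spline knots [4], and introduced time-dependent spectra [5–7]. The effect of spectral uncertainty on source parameters has been studied numerically [8–10]. The closest of these studies is that of Plunkett, Hourihane and Chatziioannou [10], who sampled the signal and noise jointly for 50 events and found agreement with analyses using a fixed estimate of the spectrum. Such tests apply to the signals and noise models that were tried.

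The available theory covers simpler problems. The loss in signal-to-noise ratio (SNR) from an off-source covariance estimate is known [11]. In linear regression, estimated weights are asymptotically as good as the true ones [12]. Bayesian versions of that result have been proved for unknown variances by Norets [13], and for unknown symmetric errors by Chae, Kim and Kleijn [14]. These theorems allow non-Gaussian errors, but they are limit theorems for linear models whose posteriors become Gaussian. For nonlinear models with misspecified variances, contraction rates are available [15], but these do not compare the shapes of the posteriors.

Here we compare the full posteriors at finite duration. The source posterior may be multimodal or trans-dimensional, and the noise model may be time dependent. We know of no earlier bound of this generality, or of one shown to have the optimal dependence on the complexity of the noise. The derivation combines several established ideas: pairs of posterior replicas [16], symmetrized relative entropy [17], sign randomization [18], change-of-measure bounds for posteriors [19], and entropy inequalities for subsets [20]. All of our results are analytic.

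Section II defines the loss, and Section III introduces the properties of the noise and signal that control it. The bounds are stated and derived in Section IV, and applied to stationary and drifting spectra in Section V. Section VI gives our conclusions, and the Appendix verifies the waveform conditions for chirps.

## II. MOTIVATION

We write the data as $N$ real numbers $d=h_\theta+n$, which we call pixels. They are the real and imaginary parts of the Fourier coefficients for stationary noise, or wavelet coefficients for non-stationary noise [5]. A network is handled by concatenating its detectors. The noise density is

$$
p_S(n)=\prod_{k=1}^N (2\pi S_k)^{-1/2}e^{-n_k^2/2S_k},\tag{1}
$$

and we refer to the vector of variances $S$ as the spectrum. This is the noise model of Ref. [1], with its normalization retained. We write $P_k=1/S_k$ and $\|x\|_S^2=\sum_kP_kx_k^2$.

The source and the spectrum have independent priors $\mu$ and $\pi$. Define

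$$
\bar p=\int p_S\,d\pi,\qquad Z_S(d)=\int p_S(d-h_\theta)\,d\mu,\qquad Z(d)=\int \bar p(d-h_\theta)\,d\mu .\tag{2}
$$

The source posteriors with the spectrum known, and with the spectrum marginalized, have the following densities relative to $\mu$:

$$
q_S(\theta|d)=\frac{p_S(d-h_\theta)}{Z_S(d)},\qquad q(\theta|d)=\frac{\bar p(d-h_\theta)}{Z(d)}.\tag{3}
$$

There are two reasons to worry that these differ. The noise model may absorb part of the signal, and errors in the fitted spectrum are correlated with the very noise that they are used to weight. Both effects could grow as the model acquires the freedom needed to follow a changing detector.

For a true spectrum $S$ and sources drawn from $\mu$, we measure the difference by the relative entropy and the squared Hellinger distance,

$$
\ell(S)=\big\langle \mathrm{KL}(q_S\|q)\big\rangle,\qquad b(S)=\Big\langle\int(\sqrt{q_S}-\sqrt q)^2d\mu\Big\rangle ,\tag{4}
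$$

where angle brackets denote expectation. Total variation distance is at most Hellinger distance, so the coverage of any credible region computed from $q$ is within $\sqrt{b(S)}$ of its nominal level. Detection is included by making $h=0$ one of the templates.

Averaging $\ell$ over the noise prior gives the information about the source that is lost by not knowing the spectrum,

$$
L=\int\ell(S)\,d\pi=I(\theta;d|S)-I(\theta;d)=I(\theta;S|d),\tag{5}
$$

where $I$ is mutual information in nats. Any other data-dependent density $\hat q$ has average loss $L+\langle\mathrm{KL}(q\|\hat q)\rangle$. A lower bound on $L$ therefore applies to every method of analysis.

## III. THE NOISE MODEL AND THE SIGNAL

### A. The complexity of the noise

Put the pixels in any order, and let $\kappa_k$ be the new information about the spectrum supplied by pixel $k$:

$$
\kappa_k=I(S;n_k|n_1,\dots,n_{k-1}),\qquad K=\sum_k\kappa_k=I(S;n).\tag{6}
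$$

The pixels are independent given $S$, so conditioning on more of them can only reduce the information that a given pixel supplies. The chain rule then gives, for any set of pixels $A$,

$$
I(S;n_A|n_{A^c})\le\sum_{k\in A}\kappa_k .\tag{7}
$$

For statements about an individual spectrum we divide the support of $\pi$ into countably many cells, with prior masses $\pi_j$, inside which each $\ln S_k$ varies by at most $1/N$. We define

$$
K_S=\mathrm{KL}(p_S\|\bar p),\qquad G=\ln\sum_j\sqrt{\pi_j}\ \ge 0 .\tag{8}
$$

These quantities can be bounded by counting [21]. Two spectra whose logarithms differ by at most $\epsilon\le1$ in every pixel have relative entropy at most $N\epsilon^2/2$. If $N_C$ cells of that size cover the model, the chain rule and Jensen's inequality give

$$
K\le\ln N_C+\tfrac12N\epsilon^2,\qquad K_S\le\ln(1/\pi_j)+\sup_{S'\in\,\text{cell } j}\mathrm{KL}(p_S\|p_{S'}).\tag{9}
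$$

The second bound holds for every cell $j$, including when $S$ lies outside the model. For $\epsilon=1/N$ we also have $G\le\frac12\ln N_C$.

### B. The footprint of the signal

We need two properties of the waveform family, each required to hold for all spectra in the support of $\pi$. The first is a number $H$ such that

$$
\int\sup_\theta p_S(d-h_\theta)\,dd\le e^H .\tag{10}
$$

This is Shtarkov's integral [22], which counts the distinguishable templates. For a finite bank we may take $e^H$ to be the number of templates. For a smooth family $H$ grows only logarithmically with the SNR (see the Appendix). If $g(\theta|d)$ is any normalized density relative to $\mu$, its value at the true source obeys

$$
\langle g(\theta|d)\rangle=\int dd\int p_S(d-h_\theta)\,g(\theta|d)\,d\mu\le e^H.\tag{11}
$$

In particular $I(\theta;d)\le H$.

The second property is a set of weights $w_k$, which we call the footprint, such that every difference of templates $\Delta=h_\theta-h_{\theta'}$ satisfies

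$$
P_k\Delta_k^2\le w_k\|\Delta\|_S^2 .\tag{12}
$$

Thus $w_k$ bounds the share of the whitened power that can fall in pixel $k$. The choice $w_k=1$ is always allowed. With $w_*=\max_kw_k$, we can think of $1/w_*$ as the number of pixels occupied by the signal.

## IV. THE COST OF MARGINALIZING OVER THE NOISE

In what follows $C$ and $c$ are positive numerical constants. For $0<\eta\le1$ we write $\Lambda=1+H+\ln(1/\eta)$.

**Theorem 1.** *If $\sum_kw_k\kappa_k+w_*H\le\eta\le1$, then*

$$
L\le C\min\{\Lambda^2\eta,\ \Lambda\sqrt\eta\}.\tag{13}
$$

The sum over pixels is at most $w_*K$, but it can be much smaller, because noise information counts only where the signal has support. The second result does not require the true spectrum to be drawn from the prior.

**Theorem 2.** *Let $S$ be any spectrum, inside or outside the model, for which Eqs. (10) and (12) also hold. If $w_*(K_S+G+H+1)\le\eta\le1$, then*

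$$
b(S)\le C\Lambda^2\eta.\tag{14}
$$

*The same bound holds if $q$ is replaced by $q_{S'}$, where $S'$ is a single draw from the joint posterior of source and spectrum.*

The third result shows that the dependence on $\eta$ cannot be improved beyond logarithms.

**Theorem 3.** *Divide the pixels into blocks of at most $m$ pixels, and fix a spectrum $S^0$ and numbers $0\le\phi_k\le1$. In block $j$ let $\ln S_k=\ln S^0_k+\xi_j\phi_k/\sqrt m$, where the $\xi_j\in\{0,1\}$ are independent fair bits. Let the signal be $\pm h$ with equal probabilities, where $\|h\|_{S^0}=1$. Then*

$$
L\ge c\,\gamma/m,\qquad \gamma=\sum_k\phi_k^2h_k^2/S^0_k .\tag{15}
$$

For example, take $N/m$ equal blocks, $\phi_k=1$, and a signal of constant whitened amplitude. Then $\gamma=1$, $w_k=e/N$, $H\le\ln2$ and $K\le(N/m)\ln 2$. For $m\ge4$ Theorem 1 applies with $\eta=4/m$, and $c/m\le L\le C(\ln m)^2/m$. If $m$ is held fixed, the loss does not vanish however long the data are.

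### A. The exchange statistic

Fix the true spectrum $S$. Draw $\theta$ from $\mu$, generate the data, and draw $(\theta',S')$ from the joint posterior. Write $n=d-h_\theta$ and $n'=d-h_{\theta'}=n+\Delta$. The law $\mathbb P$ of $(\theta,\theta',S',d)$ has density

$$
\frac{p_S(n)\,p_{S'}(n')}{Z(d)}\tag{16}
$$

relative to $d\mu\,d\mu\,d\pi\,dd$. Let $\mathbb P^*$ be the law obtained by exchanging $\theta$ and $\theta'$. Then $d\mathbb P/d\mathbb P^*=e^X$, where

$$
X=\ln\frac{p_S(n)\,p_{S'}(n')}{p_S(n')\,p_{S'}(n)}=\sum_k(P_k-P_k')\Big(\Delta_kn_k+\tfrac12\Delta_k^2\Big).\tag{17}
$$

The exchange reverses the sign of $X$. Given $|X|=x$, the odds of $X=x$ against $X=-x$ are therefore $e^x:1$. It follows that the conditional mean of $X$ is $x\tanh(x/2)$, and that of $e^{-X/2}$ is $\operatorname{sech}(x/2)$.

Given the data, $\theta$ has density $q_S$ under $\mathbb P$ and density $q$ under $\mathbb P^*$. Discarding variables cannot increase the Hellinger distance, so

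$$
b(S)\le2\big\langle1-\operatorname{sech}(X/2)\big\rangle\le\big\langle\min(2,X^2/4)\big\rangle .\tag{18}
$$

If we retain $S'$ as well as $d$, the two conditional densities are $q_S$ and $q_{S'}$. Equation (18) therefore also covers a single posterior draw of the spectrum.

Now let $S$ be drawn from $\pi$. Given the data, $(\theta,S)$ and $(\theta',S')$ are independent draws from the joint posterior $\Pi$. Let $\Pi_0$ be the product of its marginals, and let $L(d)=\mathrm{KL}(\Pi\|\Pi_0)$ be the loss for this event. Its average over the data is $L$. We have

$$
\tfrac14\big\langle1-\operatorname{sech}(X/2)\,\big|\,d\big\rangle\ \le\ L(d)\ \le\ \big\langle X\tanh(X/2)\,\big|\,d\big\rangle .\tag{19}
$$

The upper bound is the data processing inequality for relative entropy. For the lower bound, squared Hellinger distance is at most relative entropy, so $\Pi\otimes\Pi$ lies within Hellinger distance $\sqrt{2L(d)}$ of $\Pi_0\otimes\Pi_0$. The latter is invariant under the exchange. By the triangle inequality, the squared distance between $\Pi\otimes\Pi$ and its exchanged version is at most $8L(d)$. That squared distance equals $2\langle1-\operatorname{sech}(X/2)|d\rangle$.

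Equation (19) uses only the independence of the priors, so it holds for any positive likelihood, including one with a non-diagonal covariance. Evaluating $X$ takes two independent posterior samples and two additional likelihood calls. For small $X$ the bounds reduce to $\langle X^2|d\rangle/32$ and $\langle X^2|d\rangle/2$.

### B. The sign symmetry

The difficulty in bounding $X$ is that $\Delta$ and $S'$ both depend on $n$. We use the fact that a spectrum fitted to pure noise is independent of the signs of the pixels. Define

$$
s_k=\frac{P_k-P'_k}{P_k+P'_k},\qquad W_k=s_k^2\big(2+P_kn_k^2+P_k'n_k'^2\big),\qquad W=\sum_kw_kW_k .\tag{20}
$$

The quantity $W$ measures the error in the spectrum over the footprint. We will show that for every fixed $S$ and $u\ge1$, with $t=3(H+u)$,

$$
\mathbb P\Big\{\min(|X|,t)>100\,t\sqrt W\Big\}\le5e^{-u}.\tag{21}
$$

Introduce a reference law $\mathbb Q$ under which $\theta$, $\theta'$ and $n$ are drawn independently from $\mu$, $\mu$ and $p_S$, and $S'$ is drawn from the noise-only posterior given $n$. Its density is $p_S(n)p_{S'}(n)/\bar p(n)$. Comparing with Eq. (16),

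$$
\ln\frac{d\mathbb P}{d\mathbb Q}=X-U+\ln q(\theta|d),\qquad U=\ln\frac{p_S(n)}{p_S(n')}.\tag{22}
$$

Under $\mathbb P$, Eq. (10) gives $\langle e^{-U}\rangle\le e^H$ and Eq. (11) gives $\langle q\rangle\le e^H$. By Markov's inequality, each of $-U$ and $\ln q$ is at most $H+u$ except with probability $e^{-u}$. Similarly, if a variable $\Phi$ has $\langle e^\Phi\rangle_{\mathbb Q}\le a$, then $\Phi\le\ln(d\mathbb P/d\mathbb Q)+u$ except with $\mathbb P$-probability $ae^{-u}$. We make two choices of $\Phi$.

Under $\mathbb Q$, given $\Delta$, the variable $U$ is Gaussian with mean $\|\Delta\|_S^2/2$ and variance $\|\Delta\|_S^2$. Hence $\Phi=\|\Delta\|_S^2/8-U/2$ has $a=1$.

For the second choice let $\mathcal A=\{k:|n_k|\ge2|\Delta_k|\}$, and put

$$
Y=\sum_{k\in\mathcal A}(P_k-P'_k)\Delta_kn_k,\qquad V=\sum_{k\in\mathcal A}(P_k-P'_k)^2\Delta_k^2n_k^2 .
$$

Under $\mathbb Q$ the signs of the $n_k$ are independent and uniform given $\theta$, $\theta'$, $S'$ and the magnitudes $|n_k|$. These variables determine $\mathcal A$ and $V$, so the average of $e^{\lambda Y}$ over signs is at most $e^{\lambda^2V/2}$. Setting $\lambda=z/\sqrt{2V}$ and averaging over a unit normal $z$ shows that $\Phi=Y^2/4V$ has $a=\sqrt2$. We set $\Phi=0$ when $V=0$.

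Combining the four inequalities, except with probability $(3+\sqrt2)e^{-u}$ we have

$$
\|\Delta\|_S^2\le8R,\qquad Y^2\le4VR,\qquad\text{where } R=|X|+t .\tag{23}
$$

The rest of the argument is deterministic. If $\sqrt W>1/100$, the event in Eq. (21) cannot occur, so suppose that $\sqrt W\le1/100$. Let

$$
D=\sum_k(P_k+P'_k)\Delta_k^2,\qquad F=\sum_k|P_k-P'_k|\Delta_k^2 .
$$

Equation (12) gives $(P_k+P'_k)\Delta_k^2\le w_kD$, and the Cauchy–Schwarz inequality then gives $F\le D\sqrt{W/2}$. Since $D\le2\|\Delta\|_S^2+F$, we find $D\le17R$.

On $\mathcal A$ we have $|n_k|\le2|n'_k|$, so

$$
V\le D\sum_kw_ks_k^2\big(P_kn_k^2+4P'_kn_k'^2\big)\le4DW .
$$

Outside $\mathcal A$ we have $|\Delta_kn_k|\le2\Delta_k^2$. Equation (17) now yields

$$
|X|\le|Y|+\tfrac52F\le4\sqrt{DWR}+\tfrac52D\sqrt{W/2}\le50\sqrt W\,(|X|+t).
$$

The coefficient of $|X|$ on the right is at most $1/2$, so $|X|\le100\,t\sqrt W$. This proves Eq. (21). No bound on the ratio $S_k/S'_k$ was needed, which is what allows loud lines to be present.

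### C. The accuracy of the spectrum

Next we bound $\langle W\rangle$. Fix both templates and both spectra. Completing the square in a single pixel, and discarding a factor no larger than one that depends on $\Delta_k$, gives

$$
\int\sqrt{p_S(n_k)\,p_{S'}(n'_k)}\;e^{W_k/16}\,dd_k\le e^{s_k^2/8}\,\frac{(1-s_k^2)^{1/4}}{(1-s_k^2/4)^{1/2}}\le1 .\tag{24}
$$

The last step follows by expanding the logarithm in $s_k^2$. The first-order terms cancel and all later terms are negative.

Suppose first that $S$ is drawn from $\pi$. Choose a set of pixels $A$ and condition on $d_{A^c}$. Relative to two copies of the posterior given $d_{A^c}$, the variables $(\theta,S,\theta',S',d_A)$ have density

$$
\sqrt{p_S(n_A)\,p_{S'}(n'_A)}\;e^{(\iota+\iota')/2},\qquad \iota=\ln\frac{p_S(n_A)}{Z(d_A|d_{A^c})},\quad\iota'=\ln\frac{p_{S'}(n'_A)}{Z(d_A|d_{A^c})}.
$$

By Eq. (24), the mean of $\exp[\sum_{k\in A}W_k/16-(\iota+\iota')/2]$ is at most one. Jensen's inequality gives

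$$
\sum_{k\in A}\langle W_k\rangle\le8\langle\iota+\iota'\rangle.\tag{25}
$$

The two replicas have the same law, so by the chain rule and Eq. (7),

$$
\langle\iota'\rangle=\langle\iota\rangle=I(\theta;d_A|d_{A^c})+I(S;n_A|n_{A^c})\le H+\sum_{k\in A}\kappa_k.
$$

Taking $A=\{k:w_k>v\}$ and integrating over $0<v<w_*$, we obtain

$$
\langle W\rangle\le16\Big(\sum_kw_k\kappa_k+w_*H\Big).\tag{26}
$$

Now let $S$ be fixed. With $A$ the set of all pixels, Eq. (25) follows from Eq. (16) in the same way. Here $\iota=\ln[p_S(n)/\bar p(n)]+\ln q$, so $\langle\iota\rangle\le K_S+H$. To bound $\langle\iota'\rangle$, let $j'$ label the cell containing $S'$. We use

$$
\big\langle\pi_{j'}^{-1/2}e^{-\iota}\big\rangle=e^G,\qquad\big\langle\pi_{j'}\,e^{\iota'-\iota}\big\rangle\le e^{H+1/2}.
$$

The first relation follows directly from Eq. (16). For the second, let $S^+$ be the pixelwise supremum of a cell. Every $S'$ in the cell has $p_{S'}\le e^{1/2}p_{S^+}$. Moreover $S^+$ satisfies Eq. (10), because $p_{S^+}$ is a convolution of $p_{S'}$ with a Gaussian and convolution cannot increase that integral. Bounding $\pi_{j'}p_{S'}(n')$ by $e^{1/2}\sum_j\pi_j\sup_{\theta''}p_{S_j^+}(d-h_{\theta''})$ and integrating over the data gives the relation.

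Jensen's inequality applied to both relations yields $\langle\iota'\rangle\le3\langle\iota\rangle+2G+H+\frac12$. Therefore

$$
\langle W\rangle\le40\,w_*(K_S+G+H+1).\tag{27}
$$

### D. The upper bounds

Choose $u=1+\ln(1/\eta)$, so that $t=3\Lambda$ and $e^{-u}\le\eta$. Write $X_t=\min(|X|,t)$. Since $t\ge3$, we have $\min(2,X^2/4)\le X_t^2/4$. Equations (18) and (21) give

$$
b(S)\le2500\,t^2\langle W\rangle+10e^{-u},
$$

and Theorem 2 follows from Eq. (27).

For Theorem 1 we must also control rare large values of $J=\ln(q_S/q)$, whose mean is $L$. The event $\mathcal E=\{|X|\le t\}$ is invariant under the exchange, and $\langle e^J\rangle_{\mathbb P^*}=1$. Using $x\le e^x-1$,

$$
\langle(J-X)1_{\mathcal E}\rangle\le\langle e^J1_{\mathcal E}\rangle_{\mathbb P^*}-\mathbb P(\mathcal E)\le\mathbb P(\mathcal E^c).
$$

Hence

$$
L\le\langle X\tanh(X/2)\,1_{\mathcal E}\rangle+(t+1)\mathbb P(\mathcal E^c)+\langle(J-t)_+\rangle .
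$$

The first two terms sum to at most $2\langle\min(X_t,X_t^2)\rangle$. For the third, $\langle1/q\rangle=1$ when $S$ is drawn from $\pi$, while $\langle q_S\rangle\le e^H$ by Eq. (11). The Cauchy–Schwarz inequality gives $\langle e^{J/2}\rangle\le e^{H/2}$. Since $x_+\le e^{x/2}$, the third term is at most $e^{-u}$. Applying Eq. (21),

$$
L\le2\min\Big\{10^4\,t^2\langle W\rangle,\ 100\,t\sqrt{\langle W\rangle}\Big\}+(10t+1)e^{-u}.\tag{28}
$$

Theorem 1 follows from Eq. (26). The value $C=3\times10^6$ suffices in both theorems.

### E. The lower bound

Rescale the pixels so that $S^0_k=1$, and consider $\mathbb Q$ with $S$ drawn from $\pi$. Under this law $S$ and $S'$ are independent draws from the posterior given $n$.

Let $p_0$ and $p_1$ be the two possible noise densities in a block. Their overlap is

$$
\int\sqrt{p_0p_1}=\prod_k\operatorname{sech}^{1/2}\!\big(\phi_k/2\sqrt m\big)\ge e^{-1/16}.
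$$

The replicas therefore disagree on that block with probability

$$
\int\frac{p_0p_1}{p_0+p_1}\ge\frac12\int\min(p_0,p_1)\ge\frac14\Big(\int\sqrt{p_0p_1}\Big)^2>0.22 .
$$

Each pixel has $|n_k|<0.1$ with probability less than $0.08$. When the replicas disagree, $|P_k-P'_k|$ lies between $\phi_k/2\sqrt m$ and $\phi_k/\sqrt m$.

Condition on $\theta\ne\theta'$, which has probability $1/2$ and makes $\Delta=\pm2h$. Let $Y_0=\sum_k(P_k-P'_k)\Delta_kn_k$. Averaging first over the signs of the noise, the preceding estimates give

$$
\langle Y_0^2\rangle\ge c\gamma/m,\qquad\langle Y_0^4\rangle\le C\gamma^2/m^2 .
$$

By the Paley–Zygmund inequality, $Y_0^2\ge c\gamma/m$ with probability bounded away from zero. Reversing all the signs reverses $Y_0$ and leaves $X-Y_0$ unchanged. Thus $\mathbb Q\{X^2\ge c_1\gamma/m\}\ge c_2$ for positive numerical constants $c_1$ and $c_2$.

Averaging the lower bound in Eq. (19) over the data and using Eq. (22),

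$$
8L\ge\big\langle q\,e^{-U}(e^{X/2}-1)^2\big\rangle_{\mathbb Q}.
$$

Under $\mathbb Q$ we have $\langle1/q\rangle=1$, and $U$ is conditionally Gaussian with mean at most 2 and variance at most 4. So $qe^{-U}$ exceeds a positive numerical constant except with probability $c_2/2$. Finally, $(e^{x/2}-1)^2\ge c\min(x^2,1)$ and $\gamma/m\le1$. This proves Theorem 3.

## V. STUDIES USING THE SPLINE AND LINE MODEL

We now apply the bounds to a spectrum of the BayesLine type,

$$
S(f)=\exp\Big[\sum_{j=1}^{N_S}c_jB_j(f)\Big]+\sum_{i=1}^{N_L}\frac{A_i}{x_i+Q_i^2(1-x_i)^2},\qquad x_i=(f/f_i)^2 .\tag{29}
$$

The $B_j$ are cubic B-splines with knots on the frequency grid, and the Lorentzians are untapered, as in Ref. [3]. The knots and the dimensions are free, subject to $N_S+3N_L\le N_P$. Each of the coordinates $c_j$, $\ln A_i$, $\ln f_i$ and $\ln Q_i$ ranges over an interval of length at most $\mathcal R$, where $\mathcal R\ge1$, and $2\le Q_i\le Q_{\max}$.

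The derivatives of the logarithm of a Lorentzian with respect to $\ln A_i$, $\ln Q_i$ and $\ln f_i$ are bounded in magnitude by $1$, $2$ and $5Q_i$. The last bound follows because the denominator is at least $2Q_i\sqrt{x_i}\,|1-x_i|$, which we use for $x_i\le4$, and at least $Q_i^2(1-x_i)^2$, which we use for $x_i>4$. The B-splines are nonnegative and sum to one. Moving every coordinate by at most $\delta$ therefore changes $\ln S$ by at most $7Q_{\max}\delta$.

### A. Stationary noise

Take cells of side $\delta=1/(7Q_{\max}N)$. Counting the dimensions and knot placements as well, we have $\ln N_C\le CN_P\ln(N\mathcal RQ_{\max})$. Equation (9) bounds $K$ by $\ln N_C+1$ for every prior. It also bounds $K_S$ by $2\ln N_C+1$ for every spectrum whose cell has prior mass at least $N_C^{-2}$. The remaining cells have total mass at most $1/N_C$.

For the signal we take stationary phase chirps with $N_\theta$ parameters and SNR at most $\rho$. We assume that the allowed spectra stay within a fixed factor of a reference curve, except in a small fraction of the bins where lines may raise them by any amount. The Appendix shows that $w_*=O(1/N)$ and $H=O(N_\theta\ln\rho N)$. For $\eta\le1$, Theorems 1 and 2 then give

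$$
L,\ b(S)=O\!\left[\frac{N_\theta^2\,(N_P+N_\theta)}{N}\,\ln^3(\rho N\mathcal RQ_{\max})\right].\tag{30}
$$

The SNR and the quality factors enter through a logarithm. The range of line heights enters through $\ln\mathcal R$, a double logarithm. For a fixed waveform family, the two posteriors converge whenever the number of noise parameters grows more slowly than $N/\ln^3N$, with $\rho$, $\mathcal R$ and $Q_{\max}$ growing at most polynomially.

Theorem 3 applies within the same model. Take equally spaced knots and let $\phi$ be the sum of every fourth B-spline, so that the bumps have disjoint supports and $m$ is of order $N/N_S$. For this prior every analysis loses at least a constant times $\gamma N_S/N$, and $\gamma$ is of order one for a signal spread evenly over the band.

### B. Drifting spectra and lines

To remove the assumption of stationarity, we specify each continuous coordinate in Eq. (29) at nodes separated by a time $\tau$ and interpolate linearly between them. The broadband shape can then evolve, as can the frequency, height and width of every line. The prior may link neighboring nodes in any way, which includes the linked-segment scheme proposed as future work in Ref. [1]. The pixel variances are the values of $S(t,f)$ on a wavelet grid, or its averages over the pixels [5,6].

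Consider a record of duration $T\ge\tau$ and bandwidth $B_0\ge1/\tau$, with $N=2B_0T$ pixels no longer than $\tau$. Using $\epsilon=(2B_0\tau)^{-1/2}$ in Eq. (9), the information rate $r=K/T$ of the noise satisfies

$$
r\le C\,\frac{N_P}{\tau}\,\ln(\mathcal RQ_{\max}B_0\tau)\tag{31}
$$

for every prior.

A chirp occupies only a narrow track in the time-frequency plane, so the crude bound $w_*K$ would charge it for noise that it never meets. We can do better because arrival times are independent of the detector state. Let the source fall with equal probability in one of several arrival slots, with the slot known from the search. Denote averages over slots by an overbar, take $H$ and $w_*$ to be their largest values over slots, and define an effective bandwidth by

$$
\max_k\overline{w_k}=\frac1{2TB_{\rm eff}} .
$$

If the slots fill the record, and a footprint of total weight $\Omega=\sum_kw_k$ is spread evenly over a bandwidth $B$, then $B_{\rm eff}$ is $B/\Omega$ apart from edge effects. The factor $\Omega$ grows with the number of separate tracks allowed by the source prior.

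The first branch of Eq. (28) is linear in $\langle W\rangle$. Averaging it over slots, with the same pixel ordering in Eq. (26) for each slot, gives

$$
\overline L\le C\Lambda^2\eta,\qquad\eta=\frac{r}{2B_{\rm eff}}+w_*H ,\tag{32}
$$

whenever $\eta\le1$. Neither the duration of the signal nor that of the record appears explicitly. The requirement that the noise be stationary over the signal is replaced by two others: the signal must occupy many pixels, and the noise must generate information slowly compared with the signal bandwidth. Taking $\phi$ in Theorem 3 to be made of B-splines in frequency multiplied by triangles in time gives a loss of at least $c\gamma N_S/(B_0\tau)$. The dependence on the drift time $\tau$ is therefore optimal up to logarithms.

Equation (32) can also be made to hold for every spectrum in a finite model, by a standard minimax argument [23]. Take $r$ to be the logarithm of the number of spectra divided by $T$, and let $\pi^*$ maximize $\overline L$. Mix $\pi^*$ with a point mass of weight $\epsilon$ at any $S$, and let $\overline{\ell_\epsilon}(S)$ be the loss at $S$ of the resulting posterior. Each posterior minimizes the average loss under its own prior, so

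$$
\overline L(\pi^*)\ge(1-\epsilon)\overline L(\pi^*)+\epsilon\,\overline{\ell_\epsilon}(S).
$$

Letting $\epsilon\to0$ and using Fatou's lemma, the posterior based on $\pi^*$ has $\overline\ell(S)\le\overline L(\pi^*)$ for every $S$.

## VI. CONCLUSIONS AND FUTURE GOALS

We have shown that marginalizing over an on-source noise model recovers the full known-spectrum source posterior, with an error set by the noise information in the footprint of the signal. The scaling with that information is optimal up to logarithms. This supplies a proof, together with conditions of validity, for the claim of Ref. [1] that joint noise modeling does not degrade signal recovery. It also extends the claim to drifting spectra and lines. The results apply to the other models of Refs. [4,5,7] wherever they are used with the likelihood in Eq. (1).

Our numerical constants are large, and Theorems 1 and 2 should be read as scaling laws. At present segment lengths a useful number has to come from Eq. (19), whose constants are small and which can be evaluated on joint signal and noise chains. We have not determined the best dependence on $H$.

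The three theorems assume independent Gaussian pixels. Leakage from narrow lines, gaps and rapid drifts produce correlations that can matter in practice [6]. These break the sign symmetry used in Section IV B, although Eq. (19) remains valid. Our results also concern the exact joint posterior. They do not address the convergence of a sampler, or pipelines that fix a median spectrum after removing the signal with wavelets. Extending the bounds to banded covariance matrices is the natural next step.

## APPENDIX: THE FOOTPRINT OF A CHIRP

Consider templates $\tilde h(f)=a\,A(f)e^{i\Psi(f)}$ in one detector, on a fixed band with bins spaced by $1/T$. Here $a\ge0$, the function $A$ is fixed, positive and continuous, and $\Psi$ lies in a fixed space of smooth functions of dimension $N_\theta-1$ that contains the constants. Post-Newtonian phases of a given order have this form.

We assume that two templates reach any given frequency at times differing by at most $T/2$. Their phase difference $\psi$ then has $g=\max|\psi'|\le\pi T$. Constants in this Appendix may depend on the band, on $A$, on the phase space, and on a positive continuous reference spectrum $S^0$.

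The power in a template difference is

$$
|\tilde\Delta|^2=A^2\big[(a-a')^2+4aa'\sin^2(\psi/2)\big].
$$

Let $\sigma$ be the root mean square of $\sin(\psi/2)$ over the bins. We will show that $\max|\sin(\psi/2)|\le C\sigma$. This is immediate when $g=0$.

Because the phase space is finite dimensional, $\max|\psi''|\le Cg$. There is therefore an interval of fixed length $l$ on which $\psi'$ has constant sign and $g/2\le|\psi'|\le g$. Take $T\ge8/l$, and set

$$
j=\max\big\{1,\lfloor T\min(l/4,1/g)\rfloor\big\}.
$$

Across $j$ bins in this interval, the phase changes by an amount between $c\min(g,1)$ and $\pi$. For at least $lT/2$ values of $k$ we then have

$$
|\sin(\psi_k/2)|+|\sin(\psi_{k+j}/2)|\ge\big|\sin[(\psi_{k+j}-\psi_k)/2]\big|\ge c\min(g,1).
$$

Hence $\sigma\ge c\min(g,1)$. On the other hand, $|\sin(\psi/2)|$ varies over the band by at most $C\min(g,1)$, and its smallest value on the grid is at most $\sigma$. This proves the claim. No bin can therefore hold more than a share $C_0/N$ of $\|\Delta\|_{S^0}^2$, at any SNR.

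Now suppose that every allowed spectrum has $S\ge S^0/\lambda$ everywhere, and $S\le\lambda S^0$ outside a set of at most $N/2C_0$ pixels. That set may depend on $S$, and must include the wings of any loud lines. It holds at most half of $\|\Delta\|^2_{S^0}$, so $\|\Delta\|_S^2\ge\|\Delta\|^2_{S^0}/2\lambda$. Equation (12) holds with

$$
w_k=2\lambda^2C_0/N .
$$

To bound $H$, cover the templates by $N_h$ balls of radius $N^{-1/2}$ in the norm $\|\cdot\|_{S^0/\lambda}$, which dominates the norm of every allowed spectrum. With $z$ a unit normal vector in $N$ dimensions, each ball contributes to Eq. (10) at most

$$
\big\langle e^{|z|/\sqrt N}\big\rangle\le e\,\big\langle e^{|z|^2/4N}\big\rangle\le\sqrt2\,e .
$$

Thus $H\le\ln N_h+2$. The constant phase is periodic, and the bound on $g$ confines the other phase coefficients to ranges of order $N$. If the SNR in this norm is at most $\rho$, with $\rho\ge1$, a grid with $(C\rho N^{3/2})^{N_\theta}$ points suffices. This gives $H=O(N_\theta\ln\rho N)$.
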